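# Surface superconductivity from a single gauge-invariant identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correggi and Rougerie proved that, between the second and third critical fields, the Ginzburg–Landau energy and density of a smooth planar sample are governed by a one-dimensional functional. We give a short, self-contained proof, based on one identity that holds for every configuration on the whole sample. The proof uses no Ginzburg–Landau equations, no Agmon or elliptic estimates, and no partition of unity. It also gives the second term of the energy with remainder $O(\varepsilon)$, and it remains valid at the second critical field.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be bounded, smooth and simply connected, and let $d=\operatorname{dist}(\cdot,\partial\Omega)$. Fix $b,m>0$ and put $\lambda=1/b$. Let $E^{\rm GL}_\varepsilon$ be the minimum over $H^1(\Omega;\mathbb C)\times H^1(\Omega;\mathbb R^2)$ of

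$$
\mathcal G[\Psi,\mathbf A]=\int_\Omega \Big|\Big(\nabla+\frac{i\mathbf A}{\varepsilon^2}\Big)\Psi\Big|^2-\frac{\lambda}{\varepsilon^2}\Big(|\Psi|^2-\frac12|\Psi|^4\Big)+\frac m{\varepsilon^4}(\operatorname{curl}\mathbf A-1)^2 .
$$

The constant $m$ equals $b$ in [CR1] and $1$ in [FH, CR3]. Its value plays no role.

The one-dimensional problem is

$$
E_0=\inf_{g,\ \beta\in\mathbb R}\ \int_0^\infty \Big(g'^2+(t+\beta)^2g^2-\lambda g^2+\frac\lambda2g^4\Big)\,dt . \tag{1}
$$

We write $(f,\alpha)$ for any minimizing pair with $f\ge0$. The de Gennes constant $\Theta_0\approx0.59$ is the infimum of $\int_0^\infty (g'^2+(t+\beta)^2g^2)$ over $\beta\in\mathbb R$ and $\|g\|_2=1$.

### Known results

The main theorem of Correggi and Rougerie [CR1, Theorem 2.1] states that, for $1<b<\Theta_0^{-1}$ and $\varepsilon\to0$, minimizers satisfy

$$
E^{\rm GL}_\varepsilon=\frac{|\partial\Omega|E_0}{\varepsilon}+O(1),\qquad
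\big\||\Psi|^2-f^2(d/\varepsilon)\big\|_{L^2(\Omega)}\le C\varepsilon\ll\big\|f^2(d/\varepsilon)\big\|_{L^2(\Omega)} . \tag{2}
$$

Pan [P] had found the leading order with an implicit constant. The constant was identified with $E_0$ by Almog and Helffer [AH] for $b$ near $\Theta_0^{-1}$, and by Fournais, Helffer and Persson [FHP] for $b\ge1.25$.

In [CR2], the boundary layer is cut into $O(1/\varepsilon)$ cells. This expresses $E^{\rm GL}_\varepsilon$ through curvature-dependent one-dimensional energies, up to $O(\varepsilon|\log\varepsilon|^\gamma)$. The explicit second term is found in [CR3], with remainder $O(\varepsilon^{1/2}|\log\varepsilon|^\gamma)$. At $b=1$ the leading order is known with Pan's constant [P, FK], but the finer results exclude this value (see [CR2, Remark 2.2]).

The proofs of (2) known to me, including the later version in [CG], first reduce $\mathcal G$ to a functional on a strip. This reduction, taken from the monograph [FH], uses:

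- the Ginzburg–Landau equations and the maximum principle;
- elliptic estimates for $\mathbf A$;
- Agmon estimates for $\Psi$;
- a partition of unity;
- a change of gauge, followed by a replacement of the vector potential.

### What is new

We remove this reduction altogether and prove a stronger statement.

**Theorem 1.** *Let $1\le b<\Theta_0^{-1}$. As $\varepsilon\to0$,*

$$
E^{\rm GL}_\varepsilon=\frac{|\partial\Omega|E_0}{\varepsilon}-2\pi\Big(\frac{f(0)^2}{3}-\alpha E_0\Big)+O(\varepsilon). \tag{3}
$$

*Moreover, for small $\varepsilon$, every configuration $(\Psi,\mathbf A)$ satisfies*

$$
\big\||\Psi|^2-f^2(d/\varepsilon)\big\|_{L^2(\Omega)}^2\le C\varepsilon^2\big(\mathcal G[\Psi,\mathbf A]-E^{\rm GL}_\varepsilon+\varepsilon\big). \tag{4}
$$

For minimizers, the norm in (4) is $O(\varepsilon^{3/2})$. Since $f$ is positive with Gaussian decay, $\|f^2(d/\varepsilon)\|_{L^2(\Omega)}$ is of order $\varepsilon^{1/2}$. Thus Theorem 1 contains (2). To my knowledge, the remainder in (3), the estimate (4), and their validity at $b=1$ are new.

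Three ideas are borrowed.

- The substitution $\psi=fv$ goes back to Lassoued and Mironescu [LM] and is used in [AH, CR1].
- The weight $w$ below, the integration by parts against it, and the inequality $w\le f^2$ come from [CR1].
- The formula for the curl of the current is the one behind Bogomolny's identity [B].

The new step is to perform these operations covariantly, with the unknown vector potential, on all of $\Omega$. This works because $w/f^2$ passes from $0$ on the boundary to $1$ in the interior, at a rate given by Lemma 2. In the interior, the boundary-layer computation therefore turns into the usual lowest-Landau-level bound, and the two regions never need to be separated.

Sections 2–4 prove Theorem 1 without using any result from the literature on superconductivity. Section 5 is a supplement that recovers the remaining theorems of [CR1], which concern discs.

Throughout, $\Theta_0<\lambda\le1$. Constants $c,C>0$ are independent of $\varepsilon$ and of the configuration.

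## 2. The profile

We first recall why (1) has a minimizer. Since $\lambda>\Theta_0$, a small multiple of a suitable function has negative energy, so $E_0<0$.

Take a minimizing sequence $(g_n,\beta_n)$. Regard $g_n$ as a function of $x=t+\beta_n$, extended by zero to $\mathbb R$. Since $(\frac12x^2-2)g^2+\frac\lambda2g^4\ge-C\,\mathbf 1_{|x|\le2}$, the integrals $\int_{\beta_n}^\infty (g_n'^2+(1+x^2)g_n^2)$ are bounded. Along a subsequence, $\beta_n\to\alpha\in[-\infty,\infty]$ and $g_n$ converges in $L^2(\mathbb R)$. By lower semicontinuity, the limit has energy at most $E_0<0$ on $(\alpha,\infty)$. This excludes $\alpha=+\infty$. It also excludes $\alpha=-\infty$, because $-\partial_x^2+x^2\ge1\ge\lambda$ on $\mathbb R$.

Put $a(t)=t+\alpha$. Varying the function, the parameter and the amplitude in (1) gives

$$
f''=(a^2-\lambda+\lambda f^2)f,\qquad f'(0)=0,\qquad\int_0^\infty af^2=0,\qquad E_0=-\frac\lambda2\int_0^\infty f^4. \tag{5}
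$$

A zero of $f\ge0$ would be a double zero, so $f>0$ on $[0,\infty)$ by uniqueness for the differential equation. Define

$$
w(t)=2\int_t^\infty af^2,\qquad \sigma=\frac{w}{f^2},\qquad X=-\frac{f'}f-a\sigma .
$$

**Lemma 2.** *We have $w(0)=0$ and $0\le\sigma<1$. Moreover,*

$$
f\le Ce^{-a^2/2},\qquad 1-\sigma\le\frac C{(1+t)^2},\qquad |X|\le\frac C{1+t}.
$$

*Proof.* By (5), $w(0)=0=w(\infty)$. Since $w'=-2af^2$ changes sign once, from positive to negative, $w\ge0$.

Let $h=-(f'+af)$, which lies in $L^2(0,\infty)$. By (5) and $\lambda\le1$,

$$
\big(e^{-a^2/2}h\big)'=-e^{-a^2/2}(1-\lambda+\lambda f^2)f<0. \tag{6}
$$

A strictly decreasing function in $L^2(0,\infty)$ is positive and tends to zero. Hence $h>0$, which means that $e^{a^2/2}f$ decreases. This gives the bound on $f$, and also

$$f(y)\le e^{(a(t)^2-a(y)^2)/2}f(t)\qquad\text{for } y\ge t.$$

The continuous function $q(t)=\int_t^\infty e^{a(t)^2-a(y)^2}dy$ is at most $1/(2a)$ where $a>0$, so $q\le C/(1+t)$. The last display gives $\int_t^\infty f^2\le qf^2$. Inserting the same display into the integral of (6) over $(t,\infty)$ gives $h\le Cqf$. The remaining claims now follow from

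$$
(1-\sigma)f^2=2\int_t^\infty hf,\qquad X=\frac hf+a(1-\sigma).\qquad\blacksquare
$$

## 3. The identity

Rescale by setting $U=\Omega/\varepsilon$, $\psi(x)=\Psi(\varepsilon x)$ and $A(x)=\mathbf A(\varepsilon x)/\varepsilon$. With $D=\nabla+iA$, $B=\operatorname{curl}A$ and $\rho=|\psi|^2$,

$$
\mathcal G=\int_U|D\psi|^2-\lambda\rho+\frac\lambda2\rho^2+\frac m{\varepsilon^2}(B-1)^2. \tag{7}
$$

Let $t\ge0$ be **any** smooth function on $\overline U$ that vanishes on $\partial U$. We regard $f,f',a,w,\sigma,X$ as functions on $U$ by composing them with $t$. Set

$$
\tau=(\partial_2t,-\partial_1t),\qquad v=\psi/f,\qquad \tilde D=D+ia\tau,\qquad \mu=2\operatorname{Im}\big(\overline{\tilde D_1v}\,\tilde D_2v\big).
$$

Since $|\mu|\le|\tilde Dv|^2$, the quantity $S=f^2\big(|\tilde Dv|^2+\sigma\mu\big)$ satisfies

$$
0\le(1-\sigma)f^2|\tilde Dv|^2\le S\le2f^2|\tilde Dv|^2. \tag{8}
$$

**Lemma 3.** *For all $\psi\in H^1(U;\mathbb C)$ and $A\in H^1(U;\mathbb R^2)$,*

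$$
\boxed{\ \int_U|D\psi|^2=\int_U S+\Big[\lambda(1-f^2)|\nabla t|^2+\sigma\big(B-|\nabla t|^2\big)+X\Delta t\Big]\rho .\ } \tag{9}
$$

*Proof.* Both sides are continuous on $H^1\times H^1$, because $H^1\subset L^4$. We may therefore assume that $\psi$ and $A$ are smooth.

Let $j=\operatorname{Im}(\bar v\tilde Dv)$. Squaring $D\psi=f\tilde Dv+(\nabla f-iaf\tau)v$ gives

$$
|D\psi|^2=f^2|\tilde Dv|^2-2af^2\,\tau\cdot j+\Big(a^2|\nabla t|^2-\frac{\Delta f}f\Big)\rho+\operatorname{div}\big(|v|^2f\nabla f\big).
$$

By (5), the coefficient of $\rho$ equals $\lambda(1-f^2)|\nabla t|^2-(f'/f)\Delta t$. Since $w'=-2af^2$,

$$
-2af^2\,\tau\cdot j=w\operatorname{curl}j-\operatorname{curl}(wj).
$$

Finally, $[\tilde D_1,\tilde D_2]=i\operatorname{curl}(A+a\tau)$ gives

$$
\operatorname{curl}j=\mu+\big(B-|\nabla t|^2-a\Delta t\big)|v|^2 .
$$

Substitute, use $w=\sigma f^2$, and integrate. The terms $\operatorname{div}(|v|^2f\nabla f)$ and $\operatorname{curl}(wj)$ integrate to zero because $f'(0)=w(0)=0$. $\blacksquare$

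## 4. Proof of Theorem 1

### Choice of $t$

Let $k$ be the curvature of $\partial\Omega$. Fix $\delta>0$ so small that normal coordinates are smooth on $\{d<3\delta\}$ and $\delta|k|\le\frac12$. Take a smooth $\zeta$ with $0\le\zeta'\le1$ that is the identity on $[0,\delta]$ and constant on $[2\delta,\infty)$. Put $t(x)=\zeta(d(\varepsilon x))/\varepsilon$. Then

$$
0\le t\le C/\varepsilon,\qquad|\nabla t|\le1,\qquad|\Delta t|\le C\varepsilon .
$$

In the collar $N=\{t<\delta/\varepsilon\}$, the function $t$ is the distance to $\partial U$, and $\tau$ is the counterclockwise unit tangent to its level curves. Let $s$ be arclength on $\partial U$, let $L=|\partial\Omega|/\varepsilon$, and let $\kappa(s)=\varepsilon k(\varepsilon s)$. In $N$,

$$
dx=J\,ds\,dt,\qquad J=1-\kappa t\in[\tfrac12,\tfrac32],\qquad\Delta t=-\kappa/J,\qquad\int_0^L\kappa\,ds=2\pi. \tag{10}
$$

Call a function *negligible* if it is $O(\varepsilon^2(1+t)^{-2})$. Its integral over $N$ is $O(\varepsilon^2L)$, and its integral over $U\setminus N$ is $O(\varepsilon^4|U|)$. So a negligible function has integral $O(\varepsilon)$.

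Insert (9) into (7) and complete the square. With $r=\rho-f^2$, we obtain the exact formula

$$
\mathcal G=M+\int_U S+\frac\lambda2r^2+rX\Delta t+Z\rho+\sigma(B-1)\rho+\frac m{\varepsilon^2}(B-1)^2, \tag{11}
$$

where

$$
M=\int_U\Big(Xf^2\Delta t-\frac\lambda2f^4\Big),\qquad Z=\big(1-|\nabla t|^2\big)\big(\sigma-\lambda+\lambda f^2\big).
$$

The number $M$ does not depend on the configuration. We show that $E_\varepsilon^{\rm GL}=M+O(\varepsilon)$.

### Lower bound

In $N$ we have $Z=0$. Outside $N$ we have $t\ge\delta/\varepsilon$, so Lemma 2 and $\lambda\le1$ give $Z\ge-C\varepsilon^2$. Since $0\le\rho\le|r|+f^2$ and $\varepsilon\le C/(1+t)$,

$$
rX\Delta t+Z\rho\ge-\frac{C\varepsilon}{1+t}|r|-C\varepsilon^2f^2 .
$$

Also,

$$
\sigma(B-1)\rho+\frac m{2\varepsilon^2}(B-1)^2\ge-\frac{\varepsilon^2}{2m}\rho^2\ge-\frac{\varepsilon^2}m\big(r^2+f^4\big).
$$

For small $\varepsilon$, each of the two right-hand sides is at least $-\frac\lambda8r^2$ minus a negligible function. Hence every configuration satisfies

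$$
\mathcal G\ge M-C\varepsilon+\int_U S+\frac\lambda4r^2+\frac m{2\varepsilon^2}(B-1)^2. \tag{12}
$$

### Upper bound

Take $A=\frac12(-x_2,x_1)$, so that $B=1$. For $\beta\in\mathbb R$, define in $N$

$$
p=\frac{t+\beta-\kappa t^2/2}{J}. \tag{13}
$$

Then $\operatorname{curl}(p\tau)=-J^{-1}\partial_t(Jp)=-1$. Thus $A+p\tau$ is curl-free in $N$, with circulation $|U|+\beta L$ along $\partial U$.

Choose $\beta$ with $|\beta-\alpha|\le\pi/L$ so that this circulation lies in $2\pi\mathbb Z$. Then $A+p\tau=-\nabla\varphi$ with $e^{i\varphi}$ single-valued in $N$, and $|a-p|\le C\varepsilon(1+t)^2$.

Let $\chi=(1-\varepsilon t/\delta)_+$ and $\psi=\chi fe^{i\varphi}$, extended by zero outside $N$. Then

$$
\tilde Dv=\big(\nabla\chi+i(a-p)\chi\tau\big)e^{i\varphi},\qquad |r|\le C\varepsilon tf^2,\qquad Z\rho=0 .
$$

By (8), $S\le C\varepsilon^2(1+t)^4f^2$. So the whole integrand in (11) is negligible, and

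$$
E^{\rm GL}_\varepsilon\le M+C\varepsilon. \tag{14}
$$

### Conclusion

By (12) and (14), $E^{\rm GL}_\varepsilon=M+O(\varepsilon)$ and

$$\int_Ur^2\le C\big(\mathcal G-E^{\rm GL}_\varepsilon+\varepsilon\big).$$

The functions $f(t)$ and $f(\operatorname{dist}(\cdot,\partial U))$ agree in $N$ and are exponentially small outside it. Scaling back therefore gives (4).

By (5) and (10), up to an exponentially small error,

$$
M=LE_0-2\pi\int_0^\infty\Big(Xf^2-\frac\lambda2tf^4\Big)dt . \tag{15}
$$

The last integral is a finite constant, so **(2) is now proved**.

To obtain (3), we evaluate this constant. We have $w=f'^2+(\lambda-a^2)f^2-\frac\lambda2f^4$, since both sides vanish at infinity and, by (5), have the same derivative. Using this and (5),

$$
\big[(\lambda-a^2)w-aff'-f^2\big]'=3\Big(-aw-ff'-\frac\lambda2af^4\Big)=3\Big(Xf^2-\frac\lambda2af^4\Big).
$$

Hence $\int_0^\infty(Xf^2-\frac\lambda2af^4)=\frac13f(0)^2$. Since $t=a-\alpha$, the integral in (15) equals $\frac13f(0)^2-\alpha E_0$, in agreement with [CR3]. This proves Theorem 1. $\blacksquare$

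## 5. Supplement: the other theorems of [CR1]

For discs, [CR1, Theorems 2.2–2.4] give a refined energy estimate, a uniform density estimate and the winding number. These also follow from (12).

### Uniform density and winding number

Here, and only here, we quote the standard a priori bounds for minimizers [FH, Proposition 10.3.1 and Chapter 11]. In our units they say that a minimizer is smooth in a suitable gauge, and that $|\psi|\le1$ and $|D\psi|\le C$ on $U$. They are stated for $m=1$, to which the general case reduces by a fixed dilation of $\Omega$.

**Corollary 4.** *Under the hypotheses of Theorem 1, minimizers satisfy*

$$
\big\||\Psi|^2-f^2(d/\varepsilon)\big\|_{L^\infty(\Omega)}\le C\varepsilon^{1/4},\qquad
-2\pi\deg(\Psi,\partial\Omega)=\frac{|\Omega|}{\varepsilon^2}+\frac{\alpha|\partial\Omega|}\varepsilon+O(1).
$$

In particular, $\big||\Psi|-f(d/\varepsilon)\big|\le C\varepsilon^{1/4}/\gamma$ wherever $f(d/\varepsilon)\ge\gamma$. This gives Pan's conjecture, proved for $b>1$ in [CR1] for discs and in [CR2] for general domains. The degree formulas printed in those papers have different signs and normalizing factors, and a remainder of order $\varepsilon^{-3/4}$ up to logarithms. Our formula refers to the counterclockwise degree and the convention $\nabla+i\mathbf A/\varepsilon^2$.

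*Proof.* By (12) and (14), $\int_U(S+r^2)\le C\varepsilon$ and $\int_U(B-1)^2\le C\varepsilon^3$.

The quoted bounds give $|r|+|\nabla r|\le C$. If $|r|=\eta$ at some point, then $|r|\ge\eta/2$ on a set of area at least $c\eta^2$. Thus $\eta^4\le C\varepsilon$, which is the first claim.

On $\{t\le1\}$ we now have $|v|\ge\frac12$, and $S\ge c|\tilde Dv|^2$ by (8). Choose $t_0\in(0,1)$ such that the curve $\Gamma=\{t=t_0\}$ satisfies $\int_\Gamma|\tilde Dv|^2\le C\varepsilon$. Integrating $j/|v|^2=\nabla\arg\psi+A+a\tau$ along $\Gamma$ gives

$$
\Big|2\pi\deg(\Psi,\partial\Omega)+\int_{\{t>t_0\}}B+(t_0+\alpha)|\Gamma|\Big|\le C(\varepsilon|\Gamma|)^{1/2}\le C.
$$

The second claim follows, because $|\Gamma|=L+O(1)$, $|\{t>t_0\}|=|U|-t_0L+O(1)$, and $\int_U|B-1|\le C\varepsilon^{1/2}$. $\blacksquare$

### The curvature-dependent profile of a disc

Let $\Omega$ be a disc, so that $\kappa=\varepsilon k>0$ is constant. Fix $c_0\ge5$ and put $T=c_0|\log\varepsilon|$. The disc results of [CR1] are phrased in terms of the minimum $E_k$ and a minimizing pair $(f_k,\alpha_k)$, with $f_k\ge0$, of

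$$
\mathcal E_k[g,\beta]=\int_0^TJ\Big(g'^2+p^2g^2-\lambda g^2+\frac\lambda2g^4\Big)dt,
$$

where $p$ is given by (13).

**Proposition 5.** *We have $LE_k=E^{\rm GL}_\varepsilon+O(\varepsilon)$. Moreover, $\|f_k^2-f^2\|_{L^2(0,T)}\le C\varepsilon$ and $\|f_k^2-f^2\|_{L^\infty(0,T)}\le C\varepsilon^{1/2}$.*

So our density bounds for minimizers, $O(\varepsilon^{3/2})$ in $L^2(\Omega)$ and $O(\varepsilon^{1/4})$ in $L^\infty(\Omega)$, also hold with $f_k$ in place of $f$. This gives [CR1, Theorems 2.2 and 2.3] without logarithmic losses. It also shows that, contrary to [CR1, Remark 2.2], the two profiles are interchangeable at this precision.

*Proof.* The trial state of Section 4 has energy $L\mathcal E_k[\chi f,\beta]$, up to an error smaller than any power of $\varepsilon$. Hence

$$
LE_k\le M+C\varepsilon,\qquad\text{and so}\qquad E_k\le E_0+C\varepsilon<0. \tag{16}
$$

We first show that $f_k$ is concentrated near $t=0$. Take $\beta=\alpha_k$ in (13). Since $E_k<0$, there is $t_*\in[0,T]$ at which $p_*=p(t_*)$ satisfies $|p_*|\le1$. With $y=t-t_*$,

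$$
p=y+p_*+\frac{\kappa(p_*y+y^2/2)}{J}=y+O(1).
$$

Testing the Euler–Lagrange equation of $f_k$ with $e^{|y|}f_k$ gives

$$
\int_0^TJe^{|y|}\Big(\frac12f_k'^2+f_k^2+\frac\lambda2f_k^4\Big)\le\int_0^TJe^{|y|}\Big((3-p^2)f_k^2-\frac\lambda2f_k^4\Big)\le C, \tag{17}
$$

because the last bracket is at most $(3-p^2)_+^2/(2\lambda)$.

Let $g$ be $f_k$ cut off on a unit interval, so that it vanishes at the endpoint of $[0,T]$ farther from $t_*$. By (17), this changes the energy by $O(T^2e^{-T/2})=O(\varepsilon^2)$. Again by (17), replacing $J$ by $J(t_*)$ and $p$ by $y+p_*$ costs $O(\varepsilon)$.

After a reflection if necessary, $g$ extended by zero is admissible in (1). Thus $E_k\ge(1-\kappa t_*)E_0-C\varepsilon$. Since $E_0<0$, (16) forces $t_*\le C$, so the cutoff took place at $T$.

Now construct $\varphi$ as in Section 4, but with $|\beta-\alpha_k|\le\pi/L$. The quadratic function $\beta\mapsto\mathcal E_k[f_k,\beta]$ is minimal at $\alpha_k$ and has bounded leading coefficient. So the state $ge^{i\varphi}$ has energy $L\mathcal E_k[g,\beta]=LE_k+O(\varepsilon)$. Applying (12) to this state gives

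$$
LE_k\ge M-C\varepsilon+cL\,\|g^2-f^2\|_{L^2(0,T)}^2 .
$$

By (17), $\|g^2-f_k^2\|_{L^2}\le C\varepsilon$. Together with (16), this proves the first two claims. The third follows from $\|u\|_\infty^2\le C\|u\|_{L^2}\|u\|_{H^1}$, since $u=f_k^2-f^2$ is bounded in $H^1(0,T)$ by (17). $\blacksquare$

## References

[AH] Y. Almog, B. Helffer, *The distribution of surface superconductivity along the boundary: on a conjecture of X. B. Pan*, SIAM J. Math. Anal. 38 (2007).

[B] E. B. Bogomolny, *The stability of classical solutions*, Sov. J. Nucl. Phys. 24 (1976).

[CG] M. Correggi, E. L. Giacomelli, *Effects of corners in surface superconductivity*, arXiv:1908.10112.

[CR1] M. Correggi, N. Rougerie, *On the Ginzburg–Landau functional in the surface superconductivity regime*, Comm. Math. Phys. 332 (2014); arXiv:1309.2268.

[CR2] M. Correggi, N. Rougerie, *Boundary behavior of the Ginzburg–Landau order parameter in the surface superconductivity regime*, Arch. Ration. Mech. Anal. 219 (2016); arXiv:1406.2259.

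[CR3] M. Correggi, N. Rougerie, *Effects of boundary curvature on surface superconductivity*, Lett. Math. Phys. 106 (2016); arXiv:1511.01278.

[FH] S. Fournais, B. Helffer, *Spectral Methods in Surface Superconductivity*, Birkhäuser, 2010.

[FHP] S. Fournais, B. Helffer, M. Persson, *Superconductivity between $H_{C_2}$ and $H_{C_3}$*, J. Spectr. Theory 1 (2011).

[FK] S. Fournais, A. Kachmar, *Nucleation of bulk superconductivity close to critical magnetic field*, Adv. Math. 226 (2011); arXiv:0909.5451.

[LM] L. Lassoued, P. Mironescu, *Ginzburg–Landau type energy with discontinuous constraint*, J. Anal. Math. 77 (1999).

[P] X.-B. Pan, *Surface superconductivity in applied magnetic fields above $H_{C_2}$*, Comm. Math. Phys. 228 (2002).

Theorem and remark numbers in [CR1] and [CR2] refer to the arXiv versions.
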